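\documentclass[12pt, a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\yd{\mathcal{YD}}
\newcommand\M{\mathcal{M}}
\newcommand\ext{\mathrm{Ext}}
\newcommand\cd{\mathrm{cd}}
\newcommand\pd{\mathrm{pd}}
\newcommand\id{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}

\title[Monoidal invariance of finite cohomological dimension]{A short proof of the monoidal invariance of finite cohomological dimension for Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bichon proved that two cosemisimple Hopf algebras with equivalent tensor categories of comodules have the same cohomological dimension when both dimensions are finite, and cosemisimplicity is now known to be superfluous. We give a short proof of the general statement that uses no Hopf-Galois theory. It rests on the observation that a certain cofree Yetter-Drinfeld module is free. The same observation shows, without any use of the Haar integral, that the Gerstenhaber-Schack dimension of a cosemisimple Hopf algebra, when finite, is its cohomological dimension.
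\end{abstract}

\maketitle

\section{introduction}

The global dimension of a Hopf algebra $A$ can be read off from its trivial module, on either side: one has the classical equalities
\begin{equation}\label{eq:cd}
{\rm l.gldim}(A)=\pd_A({_\varepsilon k})=\pd_A(k_\varepsilon)={\rm r.gldim}(A)\in\mathbb N\cup\{\infty\},
\end{equation}
see \cite{lolo} and \cite[Appendix]{wyz}. Their common value is the cohomological dimension $\cd(A)$. We are concerned with the following problem, raised by Bichon in \cite{bi16}.

\begin{question}\label{ques}
Does an equivalence of linear tensor categories of comodules $\M^A\simeq^\otimes\M^B$ force $\cd(A)=\cd(B)$?
\end{question}

After the first partial answers in \cite{bi16,wyz}, the question developed as follows.
\begin{enumerate}
\item The main theorem of Bichon's paper \cite{bi22}, Theorem 5.7 there, gives a positive answer when $A$ and $B$ are cosemisimple and $\cd(A)$, $\cd(B)$ are finite. That paper also settles the case of smooth Hopf algebras with bijective antipode.
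\item Zhu \cite{zhu} found an example with $\cd(A)=1$ and $\cd(B)=\infty$, so some hypothesis is needed.
\item Ren and Zhu \cite{rz} proved that the Gorenstein global dimension is a monoidal invariant of Hopf algebras with bijective antipode. For such Hopf algebras, the answer is therefore positive whenever $\cd(A)$ and $\cd(B)$ are finite.
\item Bichon \cite{bi26} then proved this last statement without Gorenstein dimensions, and for arbitrary antipodes. This is the simplest earlier proof that we know of.
\end{enumerate}
The proofs in \cite{bi22,rz,bi26} share one strategy. Schauenburg's theorem \cite{sc1} turns the equivalence into a bi-Galois object $R$, and $A$ and $B$ are each compared with $R$ through the homological algebra of $R$-bimodules.

Our purpose is to show that $A$ and $B$ can be compared directly. We prove (Theorem \ref{thm:main}) that for arbitrary Hopf algebras,
$$\M^A\simeq^\otimes\M^B \ \text{ and } \ \cd(B)<\infty \quad\Longrightarrow\quad \cd(B)\leq\cd(A).$$
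By symmetry, this gives the positive answers to Question \ref{ques} in (1), (3) and (4). The statement is known from \cite{bi26}, and our contribution is the proof.

The method is the following. Tensor a projective resolution of the trivial $A$-module with $A$. This produces a resolution, by direct summands of free Yetter-Drinfeld modules, of a Yetter-Drinfeld module containing $k$. A monoidal equivalence carries it to a projective resolution, of the same length, of a $B$-module containing $k$. Finally, if $\cd(B)$ is finite, every $B$-module containing $k$ has projective dimension $\cd(B)$.

Two of these ideas are borrowed. The transport of free Yetter-Drinfeld resolutions is due to Bichon \cite{bi13}, who applied it to resolutions of $k$ itself. Measuring a dimension on a module that contains $k$ is the idea of \cite[Theorem 2.5]{rz}, which follows work of Emmanouil and Talelli on groups; we need only an elementary form of it. Lemma \ref{lem:key} is what joins the two.

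Section \ref{sec:yd} collects known facts on Yetter-Drinfeld modules, with their proofs. A reader familiar with them will find the whole argument in Section \ref{sec:main}. Section \ref{sec:gs} applies the same argument to Gerstenhaber-Schack dimension, and Section \ref{sec:comp} compares it with the earlier ones.

\medskip

\noindent
\textbf{Notations and conventions.}
The base field $k$ is arbitrary, and antipodes need not be bijective. We write $\Delta$, $\varepsilon$, $S$ for the structure maps of a Hopf algebra $A$, with Sweedler's notation $\Delta(a)=a_{(1)}\otimes a_{(2)}$, and $v\mapsto v_{(0)}\otimes v_{(1)}$ for coactions. The symbols ${_A\M}$, $\M_A$ and $\M^A$ stand for the categories of left modules, right modules and right comodules, and $\Hom^A$ for spaces of colinear maps.

\section{Yetter-Drinfeld modules and monoidal equivalences}\label{sec:yd}

\subsection{Free Yetter-Drinfeld modules}
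A \textsl{Yetter-Drinfeld module} over $A$ is a vector space $X$ with a right action and a right coaction of $A$ such that
\begin{equation}\label{eq:yd}
(x\cdot a)_{(0)}\otimes(x\cdot a)_{(1)}=x_{(0)}\cdot a_{(2)}\otimes S(a_{(1)})x_{(1)}a_{(3)}\qquad(x\in X,\ a\in A).
\end{equation}
With the $A$-linear colinear maps, these objects form an abelian category $\yd_A^A$, in which kernels, cokernels and direct sums are those of the underlying vector spaces. We write $k$ for the one-dimensional object with trivial action and coaction.

The \textsl{free} Yetter-Drinfeld module $V\boxtimes A$ on a comodule $V$ \cite{cmz,bi13} is the free right $A$-module $V\otimes A$ with the coaction dictated by \eqref{eq:yd}, namely
$$v\otimes a\longmapsto v_{(0)}\otimes a_{(2)}\otimes S(a_{(1)})v_{(1)}a_{(3)}.$$
It contains $V=V\otimes1$ as a subcomodule. If $X$ is a Yetter-Drinfeld module and $f:V\to X$ is colinear, then \eqref{eq:yd} says that the unique $A$-linear extension $v\otimes a\mapsto f(v)\cdot a$ of $f$ is colinear too. Hence there is a natural bijection
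\begin{equation}\label{eq:adj}
\Hom_{\yd_A^A}(V\boxtimes A,X)\simeq\Hom^A(V,X).
\end{equation}

\subsection{Monoidal equivalences}
The next statement is part of \cite[Theorem 4.1]{bi13}. It is a formal consequence of the textbook description of $\yd_A^A$ as a center (see \cite{kas,scsurv}), which we recall in the proof.

\begin{proposition}\label{prop:transport}
A monoidal equivalence $F:\M^A\to\M^B$ induces an equivalence $\widehat F:\yd_A^A\to\yd_B^B$ such that $\widehat F(k)\simeq k$ and $\widehat F(V\boxtimes A)\simeq F(V)\boxtimes B$ for every comodule $V$.
\end{proposition}

\begin{proof}
A \textsl{half-braiding} on a comodule $X$ is a family of colinear maps $c_V:X\otimes V\to V\otimes X$, not necessarily invertible, natural in $V\in\M^A$, and such that
$$c_k=\id_X,\qquad c_{V\otimes W}=(\id_V\otimes c_W)\circ(c_V\otimes\id_W).$$
Half-braidings on $X$ correspond bijectively to right actions satisfying \eqref{eq:yd}, through
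\begin{equation}\label{eq:hb}
c_V(x\otimes v)=v_{(0)}\otimes x\cdot v_{(1)}.
\end{equation}
Indeed, given a natural family of linear maps $c_V$, put $x\cdot a=(\varepsilon\otimes\id)c_A(x\otimes a)$. For $f\in V^*$, naturality with respect to the colinear map $V\to A$, $v\mapsto f(v_{(0)})v_{(1)}$, gives $(f\otimes\id)c_V(x\otimes v)=f(v_{(0)})\,x\cdot v_{(1)}$. So the natural families are exactly those of the form \eqref{eq:hb}, for a unique linear map $X\otimes A\to X$. Taking $V=W=A$ and applying $\varepsilon$, the two identities imposed on $c$ become $x\cdot1=x$ and $x\cdot ab=(x\cdot a)\cdot b$, and colinearity becomes
$$(x\cdot a_{(2)})_{(0)}\otimes a_{(1)}(x\cdot a_{(2)})_{(1)}=x_{(0)}\cdot a_{(1)}\otimes x_{(1)}a_{(2)},$$
which is equivalent to \eqref{eq:yd} by the antipode axiom. Conversely, inserting these three identities in \eqref{eq:hb} gives the half-braiding conditions for all $V$ and $W$. In the same way, a colinear map is $A$-linear if and only if it commutes with the half-braidings.

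Thus $\yd_A^A$, its object $k$ and its forgetful functor to $\M^A$ are defined in terms of the monoidal category $\M^A$ alone. Transporting half-braidings along $F$ therefore gives an equivalence $\widehat F$ that preserves $k$ and is $F$ on underlying comodules. By \eqref{eq:adj} we have, naturally in $X\in\yd_A^A$,
\begin{align*}
\Hom_{\yd_B^B}(\widehat F(V\boxtimes A),\widehat F(X))&\simeq\Hom^A(V,X)\simeq\Hom^B(F(V),F(X))\\
&\simeq\Hom_{\yd_B^B}(F(V)\boxtimes B,\widehat F(X)),
\end{align*}
and the Yoneda lemma gives the last assertion.
\end{proof}

\section{Question \ref{ques} for finite cohomological dimensions}\label{sec:main}

For a left $A$-module $M$, let $T(M)$ be the space $M\otimes A$ with the coaction $\id\otimes\Delta$ and the right action
$$(m\otimes x)\cdot a=S(a_{(2)})m\otimes S(a_{(1)})xa_{(3)}.$$
This is a Yetter-Drinfeld module, since for the element $m\otimes x$ both sides of \eqref{eq:yd} are equal to $S(a_{(3)})m\otimes S(a_{(2)})x_{(1)}a_{(4)}\otimes S(a_{(1)})x_{(2)}a_{(5)}$. It is the cofree Yetter-Drinfeld module of \cite{cmz} on $M$, viewed as a right module through $S$. The resulting functor $T:{_A\M}\to\yd_A^A$ is $-\otimes A$ on vector spaces, so it is exact and preserves direct sums.

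\begin{lemma}\label{lem:key}
In $\yd_A^A$ we have $k\subset T({_\varepsilon k})$ and $T(A)\simeq A\boxtimes A$, where $A\boxtimes A$ is free on the comodule $(A,\Delta)$.
\end{lemma}

\begin{proof}
The object $T({_\varepsilon k})$ is $A$ with coaction $\Delta$ and action $x\cdot a=S(a_{(1)})xa_{(2)}$, so $1$ spans a copy of $k$.

The map $\Delta:A\to T(A)$ is colinear, so by \eqref{eq:adj} it extends to a morphism
$$A\boxtimes A\longrightarrow T(A),\qquad x\otimes a\longmapsto S(a_{(2)})x_{(1)}\otimes S(a_{(1)})x_{(2)}a_{(3)}.$$
This morphism is $\beta\circ\alpha$, where
$$\alpha(x\otimes a)=S(a_{(1)})x\otimes a_{(2)},\qquad\beta(x\otimes a)=x_{(1)}\otimes x_{(2)}a.$$
Both maps are bijective, with
$$\alpha^{-1}(x\otimes a)=S^2(a_{(1)})x\otimes a_{(2)},\qquad\beta^{-1}(x\otimes a)=x_{(1)}\otimes S(x_{(2)})a.$$
For $\beta$ this is the antipode axiom. For $\alpha$ it is the image of that axiom under $S$, namely $S^2(a_{(2)})S(a_{(1)})=\varepsilon(a)1=S(a_{(2)})S^2(a_{(1)})$.
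\end{proof}

Finiteness enters only through the following standard fact.

\begin{lemma}\label{lem:top}
Consider an abelian category with enough projectives in which all objects have projective dimension at most $n<\infty$. If $0\neq X\subset Y$ and $\pd(X)=n$, then $\pd(Y)=n$.
\end{lemma}

\begin{proof}
Choose $N$ with $\ext^n(X,N)\neq0$. The exact sequence
$$\ext^n(Y,N)\longrightarrow\ext^n(X,N)\longrightarrow\ext^{n+1}(Y/X,N)=0$$
shows that $\ext^n(Y,N)\neq0$.
\end{proof}

\begin{theorem}\label{thm:main}
Suppose that the Hopf algebras $A$ and $B$ satisfy $\M^A\simeq^\otimes\M^B$. If $\cd(B)$ is finite, then $\cd(B)\leq\cd(A)$. Consequently $\cd(A)=\cd(B)$ as soon as both are finite.
\end{theorem}

\begin{proof}
Let $F:\M^A\to\M^B$ be a monoidal equivalence, and let $G$ be the composite
$${_A\M}\xrightarrow{\ T\ }\yd_A^A\xrightarrow{\ \widehat F\ }\yd_B^B\xrightarrow{\ \text{forget}\ }\M_B.$$
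Each of the three functors is exact and preserves direct sums. By Lemma \ref{lem:key} and Proposition \ref{prop:transport}, $G(A)$ is isomorphic to the free $B$-module $F(A)\otimes B$, and $G({_\varepsilon k})$ contains $k_\varepsilon$. The first fact implies that $G$ preserves free modules, hence projective modules, hence projective resolutions. The second implies, by \eqref{eq:cd} and Lemma \ref{lem:top}, that $G({_\varepsilon k})$ has projective dimension $\cd(B)$. Therefore
$$\cd(B)=\pd_B(G({_\varepsilon k}))\leq\pd_A({_\varepsilon k})=\cd(A).$$
If $\cd(A)$ is finite too, exchanging $A$ and $B$ gives the opposite inequality.
\end{proof}

\begin{remark}
For cosemisimple $A$ and $B$ this is \cite[Theorem 5.7]{bi22}. A smooth Hopf algebra has finite cohomological dimension by definition, so we recover \cite[Theorem 2.5]{bi22} as well. The general equality is \cite[Theorem 3.5]{bi26}.
\end{remark}

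\section{Gerstenhaber-Schack dimension in the cosemisimple case}\label{sec:gs}

The Gerstenhaber-Schack dimension $\cd_{\rm GS}(A)$ is the supremum of the integers $n$ for which the functor $\ext^n_{\yd_A^A}(k,-)$ is non-zero. Applying Lemma \ref{lem:top} in $\yd_A^A$ instead of $\M_B$, we obtain \cite[Theorem 6.4]{bi22}, the other result for which twisted separable functors were introduced.

\begin{theorem}\label{thm:gs}
A cosemisimple Hopf algebra $A$ with $\cd_{\rm GS}(A)<\infty$ satisfies $\cd_{\rm GS}(A)=\cd(A)$.
\end{theorem}

\begin{proof}
All comodules are projective, so by \eqref{eq:adj} the free objects of $\yd_A^A$ are projective. Every object $X$ is a quotient of $X\boxtimes A$. Hence $\yd_A^A$ has enough projectives, these are the direct summands of free objects, and $n=\cd_{\rm GS}(A)$ is the projective dimension of $k$ in $\yd_A^A$. Let $P_*\to k$ be a projective resolution of length $n$. Its terms are projective $A$-modules, so $\cd(A)\leq n$.

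Next, every object $X$ has projective dimension at most $n$, by the following argument from \cite[Section 7]{bi22}. Tensor products of Yetter-Drinfeld modules are taken with the diagonal action and coaction. For a comodule $V$, the colinear map $x\otimes v\mapsto x\otimes v\otimes1$ extends by \eqref{eq:adj} to a morphism
$$(X\otimes V)\boxtimes A\longrightarrow X\otimes(V\boxtimes A),\qquad x\otimes v\otimes a\longmapsto x\cdot a_{(1)}\otimes v\otimes a_{(2)},$$
with inverse $x\otimes v\otimes a\mapsto x\cdot S(a_{(1)})\otimes v\otimes a_{(2)}$. So $X\otimes-$ preserves projectives, and $X\otimes P_*$ is a projective resolution of $X$.

By Lemma \ref{lem:key}, $T(A)$ is projective, so $T$ preserves projective resolutions. Since $k\subset T({_\varepsilon k})$, Lemma \ref{lem:top} gives $n=\pd_{\yd_A^A}(T({_\varepsilon k}))\leq\pd_A({_\varepsilon k})=\cd(A)$.
\end{proof}

\begin{remark}
If $A$ and $B$ are cosemisimple, the hypothesis $\M^A\simeq^\otimes\M^B$ in Theorem \ref{thm:main} can be weakened: it suffices to have an equivalence of categories $E:\yd_A^A\to\yd_B^B$ with $E(k)\simeq k$. Indeed, $E(T(A))$ is then projective in $\yd_B^B$, hence projective as a $B$-module, and the proof goes through with $E$ in place of $\widehat F$.
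\end{remark}

\section{comparison with the known proofs}\label{sec:comp}

We close by listing what the different proofs require, beyond \eqref{eq:cd} and basic homological algebra.
\begin{enumerate}
\item The proof of the cosemisimple case in \cite{bi22} uses Schauenburg's theorem, the structure theorem for Hopf bimodules, the modular properties of the Haar integral, a twisted averaging lemma and twisted separable functors.
\item The proof in \cite{rz} uses Schauenburg's theorem and the theory of Gorenstein projective dimension.
\item The proof in \cite{bi26} uses Schauenburg's theorem to obtain $R$, the left and right Miyashita-Ulbrich actions, two adjunctions with the category of $R$-bimodules, and the freeness of $R\otimes R$ for each of the two actions. Freeness comes from a lemma of Yu \cite{yu} on one side, and from embedding $R$ in a cogroupoid on the other.
\item The present proof uses the description of $\yd_A^A$ as a center, the universal property \eqref{eq:adj}, and the two bijections $\alpha$, $\beta$ of $A\otimes A$. The map $\alpha$ and its inverse are the case $R=A$ of the maps in the proof of \cite[Proposition 3.1]{bi26}. This trivial case is enough here because, unlike freeness of a module, freeness of a Yetter-Drinfeld module is carried along by a monoidal equivalence for formal reasons.
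\end{enumerate}

Since Galois objects do not appear in our argument, it does not compute their Hochschild dimension, as \cite{bi22,bi26} do along the way. Nor does it address when finiteness of $\cd(A)$ implies finiteness of $\cd(B)$, which is the issue in the separate result on finite-dimensional Hopf algebras in \cite[Section 9]{bi22}.

\end{document}
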